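\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\bP}{\boldsymbol{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\ddtau}{\frac{\mathrm{d}}{\mathrm{d}\tau}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\esssup}{ess\,sup}

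\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Weakly collisional decay by velocity translations]{Taylor dispersion and phase mixing for the non-cutoff Boltzmann equation by velocity translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bedrossian, Coti Zelati and Dolce on the weakly collisional non-cutoff Boltzmann equation near a Maxwellian on $\RR^d$, $d\geq2$. Perturbations that are small independently of the collision frequency $\nu$ undergo enhanced dissipation at wavenumbers $|k|\gg\nu$, Taylor dispersion at $|k|\ll\nu$, and almost-uniform Landau damping. We obtain both dissipation rates from one identity, for the correlation of the solution with a translate of itself in velocity. This identity uses neither velocity derivatives nor the hydrodynamic system. The nonlinear problem is then solved by contraction in a single norm.
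\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the large-time behavior of the Boltzmann equation
\[
\de_tF+v\cdot\nabla_xF=\nu\cQ(F,F),\qquad t\geq0,\quad x,v\in\RR^d,\quad d\geq2,
\]
when the collision frequency $\nu\in(0,1)$ is small. The collision operator is
\[
\cQ(F,G)(v)=\int_{\RR^d}\int_{\mathbb S^{d-1}}B(v-v_*,\omega)\,(F_*'G'-F_*G)\dd\omega\dd v_*,
\]
where $F_*'=F(v_*')$, $G'=G(v')$, $F_*=F(v_*)$, $G=G(v)$ and
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\,\omega,\qquad v_*'=\frac{v+v_*}2-\frac{|v-v_*|}2\,\omega .
\]
The kernel is $B=|v-v_*|^\gamma\,\mathsf b(\cos\theta)$, where $\theta$ is the angle between $v-v_*$ and $\omega$. It is supported in $0<\theta\leq\pi/2$, and we assume throughout that
\begin{equation}\label{eq:kernel}
\mathsf b(\cos\theta)\approx\theta^{1-d-2s},\qquad 0<s<1,\qquad \gamma>\max\{-d,-d/2-2s\}.
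\end{equation}
This range contains the soft, moderately soft and hard potentials considered in \cite{BCD}.

Let $\mu=(2\pi)^{-d/2}\e^{-|v|^2/2}$ and write $F=\mu+\sqrt\mu f$. Then
\begin{equation}\label{eq:pert}
\de_tf+v\cdot\nabla_xf+\nu\cL f=\nu\Gamma(f,f),\qquad f|_{t=0}=f_{in},
\end{equation}
with
\[
\Gamma(g,h)=\iint B\sqrt{\mu_*}\,(g_*'h'-g_*h)\dd\omega\dd v_*,\qquad \cL g=-\Gamma(\sqrt\mu,g)-\Gamma(g,\sqrt\mu).
\]
The operator $\cL$ is symmetric and non-negative on $L^2_v$, and its kernel is spanned by $\sqrt\mu$, $v_j\sqrt\mu$ and $|v|^2\sqrt\mu$. We write $\bP$ for the orthogonal projection onto this kernel, and $g^\perp=g-\bP g$. Conservation of mass, momentum and energy gives
\begin{equation}\label{eq:cons}
\bP\big(\Gamma(g,h)+\Gamma(h,g)\big)=0 .
\end{equation}

For fixed $\nu$, global solutions near $\mu$ were constructed by Gressman and Strain \cite{GS} on the torus, and by Alexandre, Morimoto, Ukai, Xu and Yang \cite{AMUXY} on $\RR^3$. Strain \cite{Strain} found the optimal decay rates on the whole space. Solutions of low regularity, measured in Lebesgue norms of the spatial Fourier transform, were obtained in \cite{DLSS,DSU}.

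As $\nu\to0$, three effects of the transport term become visible. It creates oscillations in $v$, which make velocity averages decay; this is phase mixing, the mechanism of Landau damping \cite{MV}. At wavenumbers $|k|\gg\nu$ these oscillations accelerate the collisional relaxation, which is called enhanced dissipation. At $|k|\ll\nu$ transport and collisions combine into a spatial diffusion of strength $\nu^{-1}$, as in Taylor's dispersion of a solute \cite{Taylor}. The first two effects were studied for weakly collisional plasmas on the torus in \cite{B17,CLN}, and the last two for shear flows in \cite{CZG}. Bedrossian, Coti Zelati and Dolce \cite{BCD} established all three for \eqref{eq:pert}. They use a different hypocoercive functional in each frequency regime, the low-frequency one being built on the hydrodynamic system. They then close a bootstrap on four energies through a paraproduct decomposition.

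Our purpose is to give a much shorter proof of their main theorem \cite[Theorem 1.1]{BCD}. Fix any $\delta_0,\delta_1>0$ and set
\[
\lambda(\nu,k)=\delta_1\begin{cases}\nu^{\frac1{1+2s}}|k|^{\frac{2s}{1+2s}},&\nu/|k|\leq\delta_0,\\ \nu^{-1}|k|^2,&\nu/|k|>\delta_0,\end{cases}
\qquad \rho=\int_{\RR^d}f\dd v,\qquad a=\max\{0,-\gamma\}.
\]

\begin{theorem}\label{thm:main}
Assume \eqref{eq:kernel}. Let $\sigma,M,M'>d$ be integers, and let $J\geq0$ be any integer with $3aJ\leq2M'$. There is $\eps_0>0$, independent of $\nu$, such that if
\[
\sum_{|\alpha|+|\alpha'|\leq\sigma}\Big(\norm{\jap v^{M+M'}\de_x^{\alpha'}\de_v^\alpha f_{in}}_{L^2_{x,v}}+\norm{\jap v^{M+M'}\de_x^{\alpha'}\de_v^\alpha f_{in}}_{L^2_vL^1_x}\Big)=\eps\leq\eps_0,
\]
then \eqref{eq:pert} has a global solution, unique in the sense of Lemma \ref{lem:unique}. It satisfies the following estimates, uniformly in $t\geq0$ and $\nu\in(0,1)$.

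\smallskip\noindent{\rm (i)} Enhanced dissipation and Taylor dispersion:
\[
\norm{\jap v^M\jap{\lambda(\nu,\nabla_x)t}^Jf(t)}_{L^2_{x,v}}\lesssim\eps .
\]
{\rm (ii)} Decay in $L^\infty_x$: if $\frac{2s}{1+2s}J>d$, then
\[
\norm{\jap v^{M}\jap{\lambda(\nu,\nabla_x)t}^{J/2}f(t)}_{L^2_vL^\infty_x}\lesssim\Big(\jap{\nu t^{1+2s}}^{-\frac d{2s}}+\nu^{\frac d2}\jap t^{-\frac d2}\Big)\eps .
\]
{\rm (iii)} Almost-uniform Landau damping: for $J$ as in {\rm (ii)} and every real $0<\beta<\sigma-d$,
\[
\Big\lVert\frac{\jap{t\nabla_x}^\beta}{\jap{\nu t}^\beta}\jap{\lambda(\nu,\nabla_x)t}^J\rho(t)\Big\rVert_{L^\infty_x}\lesssim\Big(\jap t^{-d}+\nu^{\frac d2}\jap t^{-\frac d2}\Big)\eps .
\]
\end{theorem}

\begin{remark}
One may take $J=\lfloor2M'/(3|\gamma|)\rfloor$ if $\gamma<0$, and any $J$ if $\gamma\geq0$. The nonlinear argument of \cite{BCD} spends more than $2|\gamma|(J+1)$ additional moments to reach the exponent $J$, so every exponent obtained there is admissible here. Estimate (ii) is stated there with the weaker weight $\jap v^{M/2}$. We do not discuss the variants for the Landau operator and for the torus that are also announced in \cite{BCD}.
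\end{remark}

\begin{remark}
Our main tool is the cross term $\Im\jap{u(\cdot+y),u}_{L^2_v}$. It is a finite-difference version of the mixed term $\jap{\nabla_xf,\nabla_vf}$ of hypocoercivity \cite{Villani}, and at low frequencies it does the job of Kawashima's compensating function \cite{Kawashima}. It is also the quadratic form of the multiplier $\sin(y\cdot D_v)$. Bounded multipliers having a positive commutator with transport are a known device \cite{AHL,JLT}. Finite differences go back to H\"ormander \cite{Hormander}, whose method was applied to enhanced dissipation in \cite{ABN}. A translation is convenient here because it is bounded in the anisotropic norm of the collision operator, so it never has to be commuted with $\cL$.

Several other ingredients are borrowed. The time weights, the use of $L^\infty_k$ and the normalized vector field $\jap{\nu t}^{-1}(\nabla_v+t\nabla_x)$ come from \cite{BCD}; see also \cite{CLN}. Lemma \ref{lem:weight} follows \cite{Strain}, and the exchange of moments for decay follows \cite{SG}. Taking the norms in time before those in frequency is the method of \cite{DLSS,DSU}. No result of \cite{BCD} is used. The only estimates on the collision operator that we quote are Proposition \ref{prop:GS} and Theorem \ref{thm:tri}, which involve the velocity variable alone.
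\end{remark}

\section{Outline of the proof}

\subsection{Linearized problem}

Take the Fourier transform in $x$, and set $\tau=\nu t$ and $\xi=k/\nu$. The linearized equation with a source becomes
\begin{equation}\label{eq:lin}
\de_\tau u+i\xi\cdot v\,u+\cL u=g,
\end{equation}
in which $\nu$ no longer appears. For $\xi\neq0$ put
\[
\Lambda=\min\big\{|\xi|^2,|\xi|^{\frac{2s}{1+2s}}\big\},\qquad\kappa=\min\{1,|\xi|\}.
\]
Then $\lambda(\nu,k)t\approx\Lambda\tau$ and $\kappa^2\leq\Lambda$.

For $\ell\in\RR$ let $\norm g_\ell=\norm{\jap v^\ell g}_{L^2_v}$. The anisotropic norm of \cite{GS} is
\[
\tn g_\ell^2=\norm g_{\ell+\gamma/2+s}^2+\iint_{\sfd(v,v')\leq1}\jap v^{2\ell+\gamma+2s+1}\frac{|g(v)-g(v')|^2}{\sfd(v,v')^{d+2s}}\dd v'\dd v,
\]
where $\sfd(v,v')$ is the Euclidean distance between $(v,|v|^2/2)$ and $(v',|v'|^2/2)$. Sources are measured in the dual norm $\tn g_{\ell,*}=\sup\{|\jap{g,\phi}|:\tn\phi_{-\ell}\leq1\}$. All three norms increase with $\ell$.

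\smallskip\noindent$\diamond$ \textbf{The cross term.}
Let $T_yg=g(\cdot+y)$. If $\de_\tau U+i\xi\cdot v\,U=0$, then
\[
\ddtau\Im\jap{T_yU,U}+\xi\cdot y\,\norm U^2=\tfrac12\,\xi\cdot y\,\norm{T_yU-U}^2 .
\]
For $y$ in the direction of $\xi$, the left-hand side damps all of $U$, including $\bP U$. The right-hand side is of size $|\xi||y|^{1+2s}\norm U_{H^s}^2$. For large $\xi$ the collisions absorb it when $|y|\approx|\xi|^{-1/(1+2s)}$, which gives the rate $|\xi|^{2s/(1+2s)}$. For small $\xi$ we take $|y|\approx1$ and multiply the identity by $|\xi|$ in order to absorb the collision terms, which gives the rate $|\xi|^2$. In both cases we gain the dissipation
\[
\cD_\ell[u]=\tn{u^\perp}_\ell^2+\Lambda\norm u_{\ell-a/2}^2 .
\]
Since $\tn{\bP u}_\ell\lesssim\norm u_{\ell-a/2}$ and $\kappa^2\leq\Lambda$, we have
\begin{equation}\label{eq:kappa}
\kappa^2\tn u_\ell^2\lesssim\cD_\ell[u].
\end{equation}

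\smallskip\noindent$\diamond$ \textbf{Linear decay estimates.}
Phase mixing is measured by $Z=\nabla_v+i\tau\xi=\nabla_v+itk$, which commutes with $\de_\tau+i\xi\cdot v$. Fix an integer $N\geq0$ and a number $m\geq aN/2$. For integers $0\leq n\leq N$ and $q\geq0$ let
\[
\ell_n=m-\frac{an}2,\qquad W_{n,q}(\tau)=\frac{(1+\Lambda\tau)^n}{(1+\tau)^{2q}},
\]
and define
\begin{align*}
X_{n,\alpha}[u]^2&=\sup_{\tau\geq0}W_{n,|\alpha|}\norm{Z^\alpha u}_{\ell_n}^2+\int_0^\infty W_{n,|\alpha|}\,\cD_{\ell_n}[Z^\alpha u]\dd\tau,\\
Y_{n,\alpha}[g]^2&=\int_0^\infty W_{n,|\alpha|}\tn{Z^\alpha g}_{\ell_n,*}^2\dd\tau .
\end{align*}
Let $\norm u_{X_q}$ and $\norm g_{Y_q}$ be the maxima of $X_{n,\alpha}[u]$ and $Y_{n,\alpha}[g]$ over $n\leq N$ and $|\alpha|\leq q$.

\begin{theorem}\label{thm:lin}
Let $\bP g=0$. The solution of \eqref{eq:lin} satisfies, uniformly in $\xi\neq0$,
\[
\norm u_{X_q}\lesssim\sum_{|\alpha|\leq q}\norm{\de_v^\alpha u(0)}_m+\norm g_{Y_q}.
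\]
\end{theorem}

This is proved in Section \ref{sec:lin}.

\subsection{Nonlinear problem}

In terms of $u(\tau,k,v)=\hat f(\tau/\nu,k,v)$, equation \eqref{eq:pert} is \eqref{eq:lin} with $\xi=k/\nu$ and $g=\cN(u,u)(k)$, where
\[
\cN(u_1,u_2)(k)=(2\pi)^{-d/2}\int_{\RR^d}\Gamma\big(u_1(k-k'),u_2(k')\big)\dd k'.
\]
Let $\XX$ be the Banach space with norm
\[
\norm u_\XX=\max_{0\leq q\leq\sigma}\esssup_{k\in\RR^d}\ \jap k^{\sigma-q}\norm{u(k)}_{X_q},
\]
where $X_q$ is taken at $\xi=k/\nu$. Define $\YY$ in the same way from $Y_q$. By \eqref{eq:kappa}, the degeneracy of the dissipation at low frequencies costs a factor $\kappa^{-1}\leq\max\{1,|k|^{-1}\}$. This factor is locally integrable because $d\geq2$. As a result $\cN$ maps $\XX\times\XX$ to $\YY$, and in Section \ref{sec:nonlin} we obtain the following by contraction.

\begin{proposition}\label{prop:nonlin}
Let $\sigma>d$ and suppose that $\jap k^{\sigma-|\alpha|}\norm{\de_v^\alpha\hat f_{in}(k)}_m\leq\eps$ for all $k$ and $|\alpha|\leq\sigma$. If $\eps$ is small enough, independently of $\nu\in(0,1)$, then \eqref{eq:pert} has a global solution with $\norm u_\XX\lesssim\eps$.
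\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $m=M+M'$ and $N=3J$, so that $\ell_N\geq M$. The $L^2_vL^1_x$ bound on the datum gives the hypothesis of Proposition \ref{prop:nonlin}, with $C\eps$ in place of $\eps$. Hence, writing $\lambda=\lambda(\nu,k)$,
\begin{equation}\label{eq:pointwise}
\norm{Z^\alpha\hat f(t,k)}_M\lesssim\eps\,\jap{\nu t}^{|\alpha|}\jap k^{|\alpha|-\sigma}\jap{\lambda t}^{-3J/2},\qquad|\alpha|\leq\sigma .
\end{equation}
Estimate (i) follows from the case $\alpha=0$ and Plancherel's theorem.

By Fourier inversion and Minkowski's inequality, the norm in (ii) is bounded by a constant times $\eps\int\jap k^{-\sigma}\jap{\lambda t}^{-J}\dd k$. This integral is bounded, which settles the case $\nu t^{1+2s}\leq1$. Otherwise $t>1$, and since $\frac{2s}{1+2s}J>d$, scaling gives
\[
\int\jap{\lambda t}^{-J}\dd k\lesssim\int\jap{\nu^{\frac1{1+2s}}|k|^{\frac{2s}{1+2s}}t}^{-J}\dd k+\int\jap{\nu^{-1}|k|^2t}^{-J}\dd k\lesssim(\nu t^{1+2s})^{-\frac d{2s}}+(\nu/t)^{\frac d2}.
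\]

For (iii), recall that $M>d$, so $\norm\cdot_M$ controls the $L^1_v$ norm. Integrals of $v$-derivatives vanish, and therefore $(itk)^\alpha\hat\rho=\int Z^\alpha\hat f\dd v$. Using \eqref{eq:pointwise} with $\alpha=0$ and with $|\alpha|=\sigma$, we get
\[
|\hat\rho(t,k)|\lesssim\eps\jap{Rk}^{-\sigma}\jap{\lambda t}^{-3J/2},\qquad R=1+\frac t{1+\nu t}.
\]
Since $\jap{tk}/\jap{\nu t}\lesssim\jap{Rk}$, the norm in (iii) is bounded by a constant times
\[
\eps\int\jap{Rk}^{\beta-\sigma}\jap{\lambda t}^{-J/2}\dd k .
\]
Here $\beta-\sigma<-d$. If $\nu t\leq1$, then $R\approx\jap t$ and the integral is $O(\jap t^{-d})$. If $\tau=\nu t>1$, then $R\approx\nu^{-1}$. Substituting $k=\nu\xi$ and using $J>d$, we bound the integral by a constant times
\[
\nu^d\int_{|\xi|\leq1}\jap{|\xi|^2\tau}^{-J/2}\dd\xi+\nu^d\tau^{-J/2}\int_{|\xi|>1}\jap\xi^{\beta-\sigma}\dd\xi\lesssim\nu^d\tau^{-d/2}=(\nu/t)^{d/2}.\qedhere
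\]
\end{proof}

\begin{remark}
Estimate (iii) also holds for $\int\chi f\dd v$ with any Schwartz function $\chi(v)$, and in particular for the coefficients of $\bP f$. It suffices to expand $(itk)^\alpha=(Z-\nabla_v)^\alpha$ and move the $v$-derivatives onto $\chi$.
\end{remark}

\subsection{Notation}

We write $\jap v=(1+|v|^2)^{1/2}$, $\jap{g,h}=\int g\bar h\dd v$ and $\norm g=\norm g_0$. The completions of the Schwartz class under $\norm\cdot_\ell$, $\tn\cdot_\ell$ and $\tn\cdot_{\ell,*}$ are denoted by $L^2_\ell$, $H_\ell$ and $H_\ell^*$. The projection $\bP$ is given by finitely many pairings with Schwartz functions, so it is bounded between any two of these spaces. For multi-indices, $\alpha'<\alpha$ means $\alpha'\leq\alpha$ and $\alpha'\neq\alpha$. The constants $c,C>0$ and those implicit in $\lesssim$ and $\approx$ may depend on the kernel and on the fixed parameters. They never depend on $\nu$, $k$, $\xi$ or time.

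\section{Preliminaries}

We will often use that multiplication by smooth weights and translations by $|y|\leq1$ are bounded in the anisotropic norms. These elementary facts are proved in Lemma \ref{lem:basic}.

\subsection{Linearized operator}

The following bounds are Theorem 8.1, estimate (2.13) and Lemma 2.6 of \cite{GS}. The weights are written there as powers of a fixed positive power of $\jap v$. The statements extend to complex functions by separating real and imaginary parts.

\begin{proposition}[Gressman--Strain]\label{prop:GS}
Under \eqref{eq:kernel}, for every $\ell\geq0$,
\begin{gather}
\tn{g^\perp}_0^2\lesssim\jap{\cL g,g}\lesssim\tn{g^\perp}_0^2,\label{eq:coer}\\
\Re\jap{\cL g,\jap v^{2\ell}g}\geq c\tn g_\ell^2-C\norm g_{L^2(|v|\leq C)}^2.\label{eq:coerw}
\end{gather}
\end{proposition}

\subsection{Nonlinear operator}

\begin{theorem}[{\cite[Theorem 2.1]{GS}}]\label{thm:tri}
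Under \eqref{eq:kernel}, $|\jap{\Gamma(g,h),\phi}|\lesssim\norm g\,\tn h_0\tn\phi_0$.
\end{theorem}

Let $\Gamma_p$ denote $\Gamma$ with $\sqrt{\mu_*}$ replaced by $p(v_*)\sqrt{\mu_*}$. Translation invariance of the collisions and the relation $v+v_*=v'+v_*'$ give
\begin{align}
\de_{v_j}\Gamma_p(g,h)&=\Gamma_p(\de_{v_j}g,h)+\Gamma_p(g,\de_{v_j}h)+\Gamma_{\de_{v_j}p-v_jp/2}(g,h),\label{eq:der}\\
v_j\Gamma_p(g,h)&=\Gamma_p(v_jg,h)+\Gamma_p(g,v_jh)-\Gamma_{v_jp}(g,h).\label{eq:mom}
\end{align}
Weighted bounds for $\Gamma_p$ of the following kind are standard \cite{GS,AMUXY}. The same two symmetries reduce them to Theorem \ref{thm:tri}.

\begin{lemma}\label{lem:tri}
For every polynomial $p$ and every $\ell\geq0$, we have $\tn{\Gamma_p(g,h)}_{\ell,*}\lesssim\norm g_\ell\tn h_\ell$.
\end{lemma}

\begin{proof}
We may assume that all functions are Schwartz. Let $z=y+i\eta\in\mathbb C^d$ and $Sg=T_{2y}(\e^{i\eta\cdot v}g)$. Conservation of momentum and the identity $\e^{y\cdot v}\sqrt{\mu(v)}=\e^{|y|^2}\sqrt{\mu(v-2y)}$ give
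\[
\jap{\Gamma_{\e^{z\cdot v}}(g,h),\phi}=\e^{|y|^2}\jap{\Gamma(Sg,Sh),S\phi}.
\]
The left-hand side is entire in $z$. By Theorem \ref{thm:tri} and Lemma \ref{lem:basic}, the right-hand side is $O(\norm g\,\tn h_0\tn\phi_0)$ for $|z|\leq1/2$. Cauchy's estimates for the derivatives at $z=0$ prove the case $\ell=0$.

If $\ell$ is an even integer, \eqref{eq:mom} writes $\jap v^\ell\Gamma_p(g,h)$ as a finite sum of terms $\Gamma_{p'}(v^{\alpha_1}g,v^{\alpha_2}h)$ with $|\alpha_1|+|\alpha_2|\leq\ell$. The case $\ell=0$ applies to each of them. For the other values of $\ell$, apply the three lines theorem between two even integers to
\[
\zeta\mapsto\e^{\zeta^2}\big\langle\jap v^\zeta\,\Gamma_p(\jap v^{-\zeta}g,\jap v^{-\zeta}h),\phi\big\rangle .
\]
On the boundary lines this is $O(\norm g\,\tn h_0\tn\phi_0)$, because multiplication by $\jap v^{\pm i\Im\zeta}$ has norm $O(\jap{\Im\zeta})$ by Lemma \ref{lem:basic}(a).
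\end{proof}

\subsection{Commutation properties}

Write $Z_\xi$ for $Z$ when the frequency matters. Iterating \eqref{eq:der} gives
\begin{equation}\label{eq:leib}
Z_{\xi_1+\xi_2}^\alpha\Gamma(g,h)=\sum_{\alpha_1+\alpha_2\leq\alpha}\Gamma_p\big(Z_{\xi_1}^{\alpha_1}g,Z_{\xi_2}^{\alpha_2}h\big).
\end{equation}
The polynomials $p$ depend only on $\alpha,\alpha_1,\alpha_2$, and $p=1$ if $\alpha_1=\alpha$ or $\alpha_2=\alpha$. By truncation and mollification, \eqref{eq:leib} holds whenever Lemma \ref{lem:tri} controls its right-hand side.

\begin{lemma}
For $\ell\geq0$,
\begin{gather}
\tn{\cL g}_{\ell,*}\lesssim\tn g_\ell+\norm g_\ell,\qquad\tn{\cL g}_{0,*}\lesssim\tn{g^\perp}_0,\qquad\tn{\cL g}_{\ell-a/2,*}\lesssim\tn{g^\perp}_\ell,\label{eq:Lbd}\\
\tn{[\cL,Z^\alpha]g}_{\ell,*}\lesssim\sum_{\alpha'<\alpha}\big(\tn{(Z^{\alpha'}g)^\perp}_\ell+\norm{Z^{\alpha'}g}_\ell\big).\label{eq:comm}
\end{gather}
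\end{lemma}

\begin{proof}
The first bound follows from Lemma \ref{lem:tri}. The second follows from \eqref{eq:coer} and the Cauchy--Schwarz inequality for the form $\jap{\cL\cdot,\cdot}$, and it implies the third when $\ell\leq a/2$. When $\ell>a/2$, apply the first bound to $g^\perp$ with weight $\ell-a/2$, and use $\norm{g^\perp}_{\ell-a/2}\leq\tn{g^\perp}_\ell$. For \eqref{eq:comm}, apply \eqref{eq:leib} to the two terms of $\cL g$, assigning frequency zero to $\sqrt\mu$. The terms containing $Z^\alpha g$ add up to $\cL Z^\alpha g$, and Lemma \ref{lem:tri} bounds the others.
\end{proof}

\section{Linear estimates}\label{sec:lin}

Throughout this section $\xi\neq0$ and $\ell\geq0$. Theorem \ref{thm:lin} rests on one monotonicity estimate, valid at all frequencies and for sources with $\bP g$ not necessarily zero.

\begin{proposition}\label{prop:mono}
There is a quadratic form $\cE_\ell[u]\approx\norm u_\ell^2$, depending on $\xi$, such that solutions of \eqref{eq:lin} satisfy
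\[
\ddtau\cE_\ell[u]+c\,\cD_\ell[u]\leq C\tn g_{\ell,*}^2+C\,\mathbf 1_{|\xi|\leq1}\norm{\bP g}\norm{\bP u}.
\]
\end{proposition}

We first specify the solutions in question.

\begin{lemma}\label{lem:exist}
If $u(0)\in L^2_\ell$ and $g\in L^2_{loc}([0,\infty);H_\ell^*)$, then \eqref{eq:lin} has a unique solution in $C([0,\infty);L^2_\ell)\cap L^2_{loc}([0,\infty);H_\ell)$. If $\de_v^\alpha u(0)$ and $Z^\alpha g$ satisfy the same hypotheses for $|\alpha|\leq q$, then each $Z^\alpha u$ belongs to this class and solves \eqref{eq:lin} with source
\[
g_\alpha=Z^\alpha g+[\cL,Z^\alpha]u .
\]
\end{lemma}

\begin{proof}
We use Lions' theorem \cite[Chapter 3]{LM}. Let $V\subset H\subset V'$ be a Gelfand triple, and let $A(\tau):V\to V'$ be measurable and uniformly bounded, with $\Re(Au,u)\geq c\norm u_V^2-C\norm u_H^2$. Then, for a datum in $H$ and a source in $L^2(0,T;V')$, the Cauchy problem for $\de_\tau+A$ is well posed in $L^2(0,T;V)\cap H^1(0,T;V')$. This space embeds in $C([0,T];H)$, and the product rule holds in it for the inner product of $H$.

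The function $\tilde u=\e^{i\tau\xi\cdot v}u$ solves such a problem, with
\[
A=\e^{i\tau\xi\cdot v}\cL\,\e^{-i\tau\xi\cdot v},\qquad H=L^2_\ell,\qquad V=H_\ell\cap L^2_\ell .
\]
The hypotheses follow from \eqref{eq:coerw}, \eqref{eq:Lbd} and Lemma \ref{lem:basic}(a), with constants that may depend on $T$ and $\xi$. This proves the first assertion. The product rule for $\tilde u$ also justifies the energy identities below.

For the second assertion, note that $Z$ acts on $\tilde u$ as $\nabla_v$. By \eqref{eq:comm}, $[\nabla_v,\cL]$ is bounded from $V$ to $H_\ell^*$. Integrating $\frac{\mathrm d}{\mathrm dr}T_{ry}\cL T_{-ry}$ over $0<r<1$ and using Lemma \ref{lem:basic}(b), we see that $T_y\cL T_{-y}-\cL$ has norm $O(|y|)$ between these spaces. Hence $(T_y\tilde u-\tilde u)/|y|$ solves the same problem as $\tilde u$, with datum and source bounded uniformly in $y$. Letting $y\to0$ proves the case $q=1$, and iteration gives the rest.
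\end{proof}

\subsection{Monotonicity estimate}

Fix a small $\delta\in(0,1)$, to be chosen below, and set
\[
y=\delta\min\big\{1,|\xi|^{-\frac1{1+2s}}\big\}\frac\xi{|\xi|},\qquad w=\jap v^{\ell-a/2},\qquad\cI_\ell[u]=\kappa\Im\jap{T_y(wu),wu}.
\]
Then $|\cI_\ell[u]|\leq\norm u_\ell^2$. Whether $|\xi|\leq1$ or $|\xi|>1$, we have
\begin{equation}\label{eq:choice}
\kappa\,\xi\cdot y=\delta\Lambda,\qquad\Lambda|y|^{2s}=\delta^{2s}\kappa^2 .
\end{equation}

\begin{lemma}\label{lem:cross}
For a suitable $\delta$ independent of $\xi$, solutions of \eqref{eq:lin} satisfy
\[
\ddtau\cI_\ell[u]+c\,\cD_\ell[u]\leq C\tn{u^\perp}_\ell^2+C\tn g_{\ell,*}^2 .
\]
\end{lemma}

\begin{proof}
Let $U=wu$ and $G=g-\cL u$. Then
\[
(\de_\tau+i\xi\cdot v)U=wG,\qquad(\de_\tau+i\xi\cdot v)T_yU=-i\xi\cdot y\,T_yU+T_y(wG).
\]
Since $\Re\jap{T_yU,U}=\norm U^2-\frac12\norm{T_yU-U}^2$, it follows from \eqref{eq:choice} that
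\begin{equation}\label{eq:identity}
\ddtau\cI_\ell[u]+\delta\Lambda\norm U^2=\frac{\delta\Lambda}2\norm{T_yU-U}^2+\kappa\Im\jap{wG,T_{-y}U-T_yU}.
\end{equation}
Lemma \ref{lem:basic}(a),(c) and $a+\gamma\geq0$ give $\norm{T_yU-U}\lesssim|y|^s\tn u_\ell$. By \eqref{eq:choice} and \eqref{eq:kappa}, the first term on the right is therefore at most $C\delta^{1+2s}\cD_\ell[u]$. By Lemma \ref{lem:basic}(a),(b), \eqref{eq:Lbd} and \eqref{eq:kappa}, the second is at most
\[
C\tn G_{\ell-a/2,*}\,\kappa\tn u_\ell\leq C\big(\tn g_{\ell,*}+\tn{u^\perp}_\ell\big)\cD_\ell[u]^{1/2}.
\]
These constants do not depend on $\delta$. Add $\delta\tn{u^\perp}_\ell^2$ to both sides of \eqref{eq:identity}, so that $\delta\cD_\ell[u]$ appears on the left. Now choose $\delta$ with $C\delta^{2s}\leq1/2$ and apply Young's inequality.
\end{proof}

To propagate velocity weights, let $u^\sharp=u^\perp$ if $|\xi|\leq1$ and $u^\sharp=u$ if $|\xi|>1$.

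\begin{lemma}\label{lem:weight}
Solutions of \eqref{eq:lin} satisfy
\[
\ddtau\norm{u^\sharp}_\ell^2+c\tn{u^\perp}_\ell^2\leq C\,\cD_0[u]+C\tn g_{\ell,*}^2 .
\]
\end{lemma}

\begin{proof}
The function $u^\sharp$ solves \eqref{eq:lin} with a source $g^\sharp$. If $|\xi|>1$ then $g^\sharp=g$, and otherwise
\[
g^\sharp=g^\perp+\bP(i\xi\cdot v\,u)-i\xi\cdot v\,\bP u .
\]
In both cases \eqref{eq:kappa} gives $\tn{g^\sharp}_{\ell,*}^2\lesssim\tn g_{\ell,*}^2+\cD_0[u]$ and $\tn{u^\sharp}_0^2\lesssim\cD_0[u]$. Pair the equation with $\jap v^{2\ell}u^\sharp$, take real parts and use \eqref{eq:coerw}. The local term there is bounded by $C\tn{u^\sharp}_0^2$. The claim follows from Young's inequality and $\tn{u^\perp}_\ell\lesssim\tn{u^\sharp}_\ell$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mono}]
Pairing \eqref{eq:lin} with $u$ and using \eqref{eq:coer} gives
\begin{equation}\label{eq:basic}
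\ddtau\norm u^2+c\tn{u^\perp}_0^2\leq C\tn g_{0,*}^2+2\norm{\bP g}\norm{\bP u}.
\end{equation}
Consider, in this order, \eqref{eq:basic}, Lemma \ref{lem:cross} with weight $0$, Lemma \ref{lem:weight}, and Lemma \ref{lem:cross} with weight $\ell$. Apart from the terms involving $g$, the right-hand side of each inequality is the dissipation of the preceding one. We therefore take
\[
\cE_\ell[u]=\norm u^2+c_1\cI_0[u]+c_2\norm{u^\sharp}_\ell^2+c_3\cI_\ell[u],\qquad1\gg c_1\gg c_2\gg c_3>0 .
\]
Then $\cE_\ell[u]\approx\norm u^2+\norm{u^\sharp}_\ell^2\approx\norm u_\ell^2$, and the stated inequality holds without the factor $\mathbf 1_{|\xi|\leq1}$. If $|\xi|>1$, then $\norm{\bP g}\norm{\bP u}\lesssim\tn g_{\ell,*}\cD_\ell[u]^{1/2}$, and Young's inequality removes this term.
\end{proof}

\subsection{Decay estimates}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
Let $K$ be the right-hand side of the asserted estimate, and write $u_\alpha=Z^\alpha u$ and $X_{n,\alpha}=X_{n,\alpha}[u]$. We prove $X_{n,\alpha}\lesssim K$ by induction on $n+|\alpha|$.

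Apply Proposition \ref{prop:mono} to $u_\alpha$ with $\ell=\ell_n$, multiply by $W=W_{n,|\alpha|}$ and integrate in time. Since $W'\leq n\Lambda W_{n-1,|\alpha|}$, we obtain $X_{n,\alpha}^2\lesssim K^2+R_1+R_2+R_3$, where
\begin{gather*}
R_1=n\int_0^\infty W_{n-1,|\alpha|}\,\Lambda\norm{u_\alpha}_{\ell_n}^2\dd\tau,\qquad R_2=\int_0^\infty W\tn{[\cL,Z^\alpha]u}_{\ell_n,*}^2\dd\tau,\\
R_3=\mathbf 1_{|\xi|\leq1}\int_0^\infty W\norm{\bP g_\alpha}\norm{\bP u_\alpha}\dd\tau .
\end{gather*}
The term $R_1$ is absent if $n=0$. The terms $R_2$ and $R_3$ vanish if $\alpha=0$, the latter because $\bP g=0$. This starts the induction.

\smallskip\noindent$\diamond$ \textbf{Bound on $R_1$.}
Since $\ell_n=\ell_{n-1}-a/2$, we have $\Lambda\norm{u_\alpha}_{\ell_n}^2\leq\cD_{\ell_{n-1}}[u_\alpha]$. Hence $R_1\leq nX_{n-1,\alpha}^2$.

\smallskip\noindent$\diamond$ \textbf{Bound on $R_2$.}
If $\alpha'<\alpha$, then $W\leq(1+\tau)^{-2}W_{n,|\alpha'|}$. As $(1+\tau)^{-2}$ is bounded and integrable, \eqref{eq:comm} gives $R_2\lesssim\sum_{\alpha'<\alpha}X_{n,\alpha'}^2$.

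\smallskip\noindent$\diamond$ \textbf{Bound on $R_3$.}
Let $|\xi|\leq1$ and $\alpha\neq0$. With $G=g-\cL u$ we have $\bP g_\alpha=\bP Z^\alpha G$ and $\bP G=0$. Expand $Z^\alpha=(\nabla_v+i\tau\xi)^\alpha$ and move the derivatives onto the Schwartz functions that define $\bP$. The term $(i\tau\xi)^\alpha\bP G$ vanishes, so \eqref{eq:Lbd} gives
\[
\norm{\bP g_\alpha}\lesssim(1+\tau)^{|\alpha|-1}\big(\tn g_{0,*}+\tn{u^\perp}_0\big).
\]
The same expansion gives $\norm{\bP u_\alpha}\lesssim(1+\tau)^{|\alpha|}\norm u$. By the Cauchy--Schwarz inequality,
\[
R_3\lesssim\int_0^\infty\frac{W_{n,0}}{1+\tau}\big(\tn g_{0,*}+\tn{u^\perp}_0\big)\norm u\dd\tau\lesssim(K+X_{n,0})X_{n,0}.
\]
The induction hypothesis now shows that $R_1+R_2+R_3\lesssim K^2$.
\end{proof}

\section{Nonlinear estimates}\label{sec:nonlin}

\begin{proposition}\label{prop:bilinear}
If $\sigma>d\geq2$, then $\norm{\cN(u_1,u_2)}_\YY\lesssim\norm{u_1}_\XX\norm{u_2}_\XX$, uniformly in $\nu\in(0,1)$.
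\end{proposition}

\begin{proof}
Normalize $\norm{u_1}_\XX=\norm{u_2}_\XX=1$, and fix $n\leq N$ and $|\alpha|\leq q\leq\sigma$. By \eqref{eq:leib}, $Z^\alpha\cN(u_1,u_2)(k)$ is a finite sum of integrals over $k_2$ of terms
\[
\Gamma_p\big(Z^{\alpha_1}u_1(k_1),Z^{\alpha_2}u_2(k_2)\big),\qquad k_1=k-k_2,
\]
where $q_j=|\alpha_j|$ satisfy $q_1+q_2\leq|\alpha|$. The function $\Lambda$ increases with $|\xi|$ and $\Lambda(2\xi)\leq4\Lambda(\xi)$, so $\Lambda(\xi_1+\xi_2)\leq4\Lambda(\xi_1)+4\Lambda(\xi_2)$. Displaying the dependence on the wavenumber, we conclude that
\[
W_{n,|\alpha|}(k)\lesssim W_{n,q_1}(k_1)\,W_{n,q_2}(k_2).
\]
Apply Lemma \ref{lem:tri} with $\ell=\ell_n$. Estimate the first factor in $L^\infty_\tau$, and the second in $L^2_\tau$ by means of \eqref{eq:kappa}. Since $\kappa(k_2/\nu)^{-1}\leq\max\{1,|k_2|^{-1}\}$, Minkowski's inequality gives
\[
Y_{n,\alpha}[\cN(u_1,u_2)(k)]\lesssim\sum_{q_1+q_2\leq q}\int_{\RR^d}\jap{k_1}^{q_1-\sigma}\jap{k_2}^{q_2-\sigma}\max\{1,|k_2|^{-1}\}\dd k_2 .
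\]
If $|k_1|\geq|k_2|$, then $\jap k\lesssim\jap{k_1}$ and $\jap{k_1}^{q_1-q}\leq\jap{k_2}^{-q_2}$. Together with the symmetric case, this shows that
\[
\jap{k_1}^{q_1-\sigma}\jap{k_2}^{q_2-\sigma}\lesssim\jap k^{q-\sigma}\big(\jap{k_1}^{-\sigma}+\jap{k_2}^{-\sigma}\big).
\]
Because $\sigma>d$ and $|k_2|^{-1}$ is locally integrable, the integral is $O(\jap k^{q-\sigma})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nonlin}]
Let $u\in\XX$. By \eqref{eq:cons} and the change of variables $k'\mapsto k-k'$, we have $\bP\cN(u,u)=0$. Let $\Phi(u)(k)$ be the solution of \eqref{eq:lin} with $\xi=k/\nu$, datum $\hat f_{in}(k)$ and source $\cN(u,u)(k)$. It is measurable in $k$, being a weak limit of Galerkin approximations. Theorem \ref{thm:lin} and Proposition \ref{prop:bilinear} give
\[
\norm{\Phi(u)}_\XX\leq C\eps+C\norm u_\XX^2,\qquad\norm{\Phi(u_1)-\Phi(u_2)}_\XX\leq C\big(\norm{u_1}_\XX+\norm{u_2}_\XX\big)\norm{u_1-u_2}_\XX .
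\]
If $8C^2\eps\leq1$, then $\Phi$ is a contraction of the closed ball of radius $2C\eps$ in $\XX$. Its fixed point is the Fourier transform of a global solution of \eqref{eq:pert}.
\end{proof}

It remains to identify this solution with those obtained by other methods. The next lemma covers the small solutions of \cite{AMUXY,Strain} and the smooth solutions considered in \cite{BCD}.

\begin{lemma}\label{lem:unique}
Let $f$ be the solution just constructed, with $\eps$ small. Let $f_1\in L^\infty(0,T;L^2_{x,v})\cap L^2(0,T;L^2_xH_0)$ solve \eqref{eq:pert} with the same datum. If $\norm{f_1(t)}_{L^\infty_xL^2_v}$ is either uniformly small or continuous on $[0,T]$, then $f_1=f$ on $[0,T]$.
\end{lemma}

\begin{proof}
The difference $h=f_1-f$ solves the linearized equation with source $\nu\Gamma(f_1,h)+\nu\Gamma(h,f)$. Integrate its $L^2_v$ energy identity over $k$. By \eqref{eq:coer}, Theorem \ref{thm:tri} and Young's inequality,
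\[
\ddtau\norm h_{L^2_{x,v}}^2+\big(c-C\norm{f_1}_{L^\infty_xL^2_v}\big)\norm h_{L^2_xH_0}^2\lesssim\big(1+\norm f_{L^\infty_xH_0}^2\big)\norm h_{L^2_{x,v}}^2 .
\]
By \eqref{eq:kappa}, $\norm f_{L^2_\tau L^\infty_xH_0}\lesssim\eps\int\jap k^{-\sigma}\max\{1,|k|^{-1}\}\dd k<\infty$. Gronwall's inequality gives $h=0$ for as long as $\norm{f_1}_{L^\infty_xL^2_v}\leq c/C$. In the continuous case this bound persists up to time $T$, because $\norm{f(t)}_{L^\infty_xL^2_v}\lesssim\eps$.
\end{proof}

\appendix
\section{Basic inequalities}

\begin{lemma}\label{lem:basic}
Let $\ell,j\in\RR$ and $|y|\leq1$.
\begin{enumerate}
\item[(a)] If $|\psi|+|\nabla\psi|\leq A\jap v^j$, then $\tn{\psi g}_\ell\lesssim A\tn g_{\ell+j}$.
\item[(b)] $\tn{T_yg}_\ell\lesssim\tn g_\ell$.
\item[(c)] $\norm{T_yg-g}\lesssim|y|^s\tn g_{-\gamma/2}$.
\end{enumerate}
By duality, {\rm (a)} and {\rm (b)} also hold for the norms $\tn\cdot_{\ell,*}$.
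\end{lemma}

\begin{proof}
Write $\sfd=\sfd(v,v')$, and note that $\jap v\approx\jap{v'}$ when $\sfd\leq1$. For $r\leq1$, the ball $\{v':\sfd\leq r\}$ contains, and is contained in, a cylinder centered at $v$ of width comparable to $r/\jap v$ in the direction of $v$ and comparable to $r$ in the other directions. Hence, using a dyadic sum and $s<1$ for the second bound,
\begin{equation}\label{eq:vol}
|\{v':\sfd\leq r\}|\approx\frac{r^d}{\jap v},\qquad\int_{\sfd\leq1}\sfd^{2-d-2s}\dd v'\lesssim\frac1{\jap v}.
\end{equation}

(a) For $\sfd\leq1$ we have $|(\psi g)(v)-(\psi g)(v')|\lesssim A\jap v^j\big(|g(v)-g(v')|+\sfd\,|g(v)|\big)$. Insert this in the definition of the norm and use \eqref{eq:vol}.

(b) Translating both points by $y$ changes $\frac12(|v|^2-|v'|^2)$ by $y\cdot(v-v')$, so $\sfd(v+y,v'+y)\leq2\sfd$. The part of the double integral in $\tn{T_yg}_\ell^2$ where $\sfd\leq1/2$ is therefore $O(\tn g_\ell^2)$, by a change of variables. The part where $1/2<\sfd\leq1$ is $O(\norm g_{\ell+\gamma/2+s}^2)$ by \eqref{eq:vol}.

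(c) Let $r=|y|\jap v$. Where $r\geq1/3$ we simply use
\[
|g(v+y)-g(v)|^2\lesssim|y|^{2s}\jap v^{2s}\big(|g(v)|^2+|g(v+y)|^2\big).
\]
Where $r<1/3$, note that $\sfd(v,v+y)\leq2r$. Thus every $v'$ with $\sfd\leq r$ satisfies $\sfd(v+y,v')\leq3r\leq1$. Compare $g(v)$ and $g(v+y)$ with $g(v')$, and average over these $v'$. By \eqref{eq:vol},
\[
|g(v+y)-g(v)|^2\lesssim|y|^{2s}\jap v^{2s+1}\big(\Theta(v)+\Theta(v+y)\big),\qquad\Theta(v)=\int_{\sfd\leq1}\frac{|g(v)-g(v')|^2}{\sfd^{d+2s}}\dd v'.
\]
Integrating the two bounds in $v$ gives (c).
\end{proof}

\end{document}
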